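# Randomization-based Confidence Sets with Any Number of Weak Instruments and Heterogeneous Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study confidence sets for the weighted average of treatment effects targeted by two-stage least squares when there are several instruments. Existing procedures that tolerate both weak instruments and heterogeneous effects require the number of instruments either to stay fixed or to diverge. For a known assignment mechanism, we construct a single randomization-based set that is valid in finite samples under constant effects and asymptotically valid under heterogeneous effects, uniformly in the number and strength of the instruments. Under a nondegeneracy condition, its critical value converges to the normal one whenever the instruments are many or strong. The main tool is a dimension-free tail comparison for Gaussian quadratic forms.

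## 1. Introduction

Many instrumental variable studies randomize an instrument that takes more than two values. The leading example is the judge design, in which cases are allocated by lottery to decision makers who differ in their propensity to treat. Under monotonicity, two-stage least squares (2SLS) and its jackknife variants then target a weighted average of local average treatment effects (Imbens and Angrist, 1994).

Inference on this average is difficult when the instruments may be weak. Wald intervals undercover. The Anderson–Rubin test also fails, because with $K>1$ instruments its null hypothesis requires every instrument to identify the same effect. The correct null hypothesis is one quadratic restriction, which is singular where the instruments are irrelevant. Yap (2025) gives a test of this restriction for the case where $K$ diverges or the instruments are strong. Vestre (2026) gives a different test for fixed $K$. A researcher with twenty judges must guess which approximation applies. To our knowledge, no test of this restriction has been shown to be valid uniformly in $K$ while matching the normal-theory test when the latter is valid.

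For a binary instrument, Aronow, Chang and Lopatto (2024) combine a uniform asymptotic guarantee with a finite-sample one. Their idea is to studentize the statistic in the randomization test of Imbens and Rosenbaum (2005), so that one limit law controls both its sampling distribution and its randomization distribution. Two obstacles arise with several instruments. First, the studentized estimator of a quadratic restriction is not asymptotically pivotal. Second, it depends on treatment take-up, which the constant-effect hypothesis does not impute.

This paper overcomes both obstacles. We studentize by a function of an estimated variance and an estimated eigenvalue, chosen so that one tail bound holds in every regime. We then maximize the randomization quantile over the unknown compliance decisions. Since the tail bound is uniform over those decisions, the maximization costs nothing asymptotically. The resulting confidence set has three properties.

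1. It is valid in finite samples under a constant additive effect.
2. It is asymptotically valid under heterogeneous effects, uniformly in the number and strength of the instruments. In judge designs, any $K\le n$ is allowed.
3. It is asymptotically equivalent to the set based on normal critical values whenever the instruments are many or strong and the scores are nondegenerate.

We also extend the asymptotic results to the linear model with controls, where the assignment mechanism need not be known.

The results have limits. The finite-sample guarantee uses a maximization for which we have no polynomial-time algorithm, although the asymptotic guarantees also hold for an easily computed version. We treat independent lotteries rather than fixed caseloads. With few weak instruments the set is conservative, and we do not claim that it is shorter than Vestre's there.

### 1.1. Related Work

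Inference with many instruments and heterogeneous effects was studied by Evdokimov and Kolesár (2018), Yap (2025), and Kolesár, Min, Wang and Zhang (2026). The last two papers permit weak instruments and many controls, but exclude a fixed number of weak instruments. Vestre (2026) treats that case under independent sampling. He assumes that weakness does not arise from cancellation between compliers and defiers, which leaves the relevant quadratic form with only two distinct eigenvalues. Our coverage result restricts neither the eigenvalues nor the pattern of compliance, and it includes finite populations. Lim, Wang and Zhang (2024) obtain validity for both fixed and diverging $K$ under constant effects.

For general quadratic forms, Kline, Saggio and Sølvsten (2020) allow a specified finite number of dominant eigenvalues. Bei and Navjeevan (2026) study inference near a singularity in fixed dimension.

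Studentized and prepivoted randomization tests were developed by Chung and Romano (2013), Wu and Ding (2021), and Cohen and Fogarty (2022). Maximizing over nuisance parameters is a standard route to exactness (Dufour, 2006; Nolen and Hudgens, 2011). Our treatment of the unknown variance adapts Berger and Boos (1994), with a first-step level that shrinks as the normal approximation improves.

Our tail comparison is related to the exponential inequality of Laurent and Massart (2000). Its proof extends Craig's (1991) angular formula for the normal tail. The contour is the curve studied by Kwaśnicki (2019) for Lévy processes with completely monotone jumps, and the equation for it also appears in free probability (Biane, 1997). The Gaussian approximation uses Lindeberg's method for multilinear forms (Rotar, 1979).

### 1.2. Organization

Section 2 gives the setup, and Section 3 solves the Gaussian version of the problem. Sections 4 and 5 treat confidence sets without and with regression adjustment. Section 6 discusses computation. All proofs are in the appendices.

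## 2. Basic Setup

### 2.1. Notation and Identification Assumptions

Each unit $i\in[n]=\{1,\dots,n\}$ receives an instrument $Z_i$ from a finite set $\mathcal Z_i\subset\mathbb R^K$. Its *type* consists of a compliance function $d_i:\mathcal Z_i\to\{0,1\}$ and potential outcomes $y_i(0),y_i(1)$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $x_+=\max(x,0)$.

**Assumption 1 (Exclusion and Independence).** The researcher observes $Z_i$, $D_i=d_i(Z_i)$, and $Y_i=y_i(D_i)$. The $n$ types and the $n$ instruments are mutually independent.

Monotonicity is not assumed.

### 2.2. Experimental Design and Data Environment

The law of each $Z_i$ is known and may depend on $i$. We may therefore center and scale the instruments so that $\mathbb EZ_i=0$ and $n^{-1}\sum_iC_i=I_K$, where $C_i=\mathbb EZ_iZ_i'$.

**Assumption 2 (Design).** Given $B\ge1$ and $\delta\in(0,1/2]$, we have $1\le K\le n$ and, for all $i,j\in[n]$ and $z\in\mathcal Z_i$,
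$$\|C_i\|\le B,\qquad |z|^2\le BK,\qquad \mathbb E|z'Z_j|\le Bn^{1/2-\delta}.$$

The third bound follows from the first two if $K\le n^{1-2\delta}$. In a lottery over $K+1$ judges with probabilities $p_k$, the standardized indicators of judges $k$ and $l$ have inner product $\mathbf 1\{k=l\}/p_k-1$. Hence $\mathbb E|z'Z_j|\le2$, and Assumption 2 holds for every $K\le n$, provided $B\ge2$ and $\min_kp_k\ge1/(BK)$.

### 2.3. Statistical Framework

Types may be deterministic, which gives the finite-population framework, or random. Define
$$\omega_i=\mathbb E[Z_iD_i\mid\text{type of }i]'\sum_{j\ne i}\mathbb E[Z_jD_j],\qquad 
\beta_0=\frac{\sum_i\mathbb E[\omega_i(y_i(1)-y_i(0))]}{\sum_i\mathbb E\omega_i}.$$
Our target is $\beta_0$, the jackknife IV estimand, whenever its denominator is nonzero. For identically distributed units it equals the 2SLS estimand. In a common lottery over judges, $\omega_i$ is a sum of covariances between compliance functions, so it is nonnegative under monotonicity.

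For a hypothesized $\beta$, set $U_i=Y_i-\beta D_i$. Then $\beta_0$ is the zero of
$$\theta(\beta)=\frac1n\sum_{i\ne j}\mathbb E[Z_iU_i]'\,\mathbb E[Z_jD_j]=\frac1n\sum_i\mathbb E\big[\omega_i(y_i(1)-y_i(0)-\beta)\big].$$

## 3. Critical Values for Gaussian Quadratic Forms

Fix $\alpha\in(0,1)$, and let $z_*$ be the $1-\alpha/2$ standard normal quantile. Let $G_1,G_2$ be independent standard normal variables.

**Theorem 3.1.** Let $g$ be a standard normal vector and $Q=u'g+g'Rg-\operatorname{tr}R$, with $R$ symmetric. Suppose $\operatorname{Var}Q\le s^2$ and $\|R\|\le\lambda$, where $s\ge0$ and $\lambda>0$. Then for every $x>0$,
$$\mathbb P(Q>x)\le\mathbb P\big(s(G_1)_++\lambda(G_1^2+G_2^2)>x\big).$$

As $\lambda\to0$, the right side tends to the exact normal tail. Exponential inequalities lack this property, and using them would lose power even with strong instruments.

For $t\ge0$, define
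$$\mathcal G_t=t(G_1)_++G_1^2+G_2^2,\qquad\gamma(t)=\frac{\alpha}{2+t},\qquad w(t)=\sqrt{2\log(1/\gamma(t))},$$
and let $\kappa(t)$ solve $2\,\mathbb P(\mathcal G_t>\kappa(t))=\alpha-\gamma(t)$. For $v\ge0$ and $\lambda>0$, our critical value function is
$$c(v,\lambda)=\lambda\max\big\{\kappa(t):\ t\ge0,\ t^2-4t\,w(t)\le v/\lambda^2\big\},\tag{1}$$
and $c(v,0)=z_*\sqrt v$. For $y>0$, we also set
$$\bar\alpha(y)=\sup_{t\ge0}\big\{\gamma(t)+2\,\mathbb P(\mathcal G_t>y\kappa(t))\big\}.$$

**Lemma 3.2.**

(i) The function $c$ is continuous on $[0,\infty)^2$ and nondecreasing in $v$. For $a>0$, it satisfies $c(a^2v,a\lambda)=a\,c(v,\lambda)$.

(ii) We have $\max\{z_*\sqrt v,\kappa(0)\lambda\}\le c(v,\lambda)\le C_\alpha(\sqrt v+\lambda)$ for a constant $C_\alpha$. Moreover, $c(v,\lambda)/\sqrt v\to z_*$ as $\lambda^2/v\to0$.

(iii) The function $\bar\alpha$ is continuous and strictly decreasing, $\bar\alpha(1)=\alpha$, and $\bar\alpha(y)\ge\mathbb P(|G_1|>yz_*)$.

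**Theorem 3.3.** Let $X\sim N(\mu,\Sigma)$, let $H$ be symmetric, and let $M\succeq\Sigma$. Put $F=HMH$, and suppose $\lambda=\|M^{1/2}HM^{1/2}\|>0$. Define
$$Q=X'HX-\operatorname{tr}(H\Sigma)-\mu'H\mu,\qquad S=4X'FX-2\operatorname{tr}(F\Sigma).\tag{2}$$
Then $\mathbb P\big(|Q|>y\,c(S_+,\lambda)\big)\le\bar\alpha(y)$ for every $y>0$.

**Remark 3.4.** With $M=\Sigma$ and $y=1$, this gives a valid confidence interval for any quadratic form $\mu'H\mu$, definite or not, in any dimension. Here $S$ is unbiased for $\operatorname{Var}Q$, but the threshold $z_*\sqrt{S_+}$ is invalid. For example, take $H$ as in (3) below with $K=2$, $\mu=0$, and $\Sigma=I_4$. Then $S=|X|^2-2$ is negative with probability $1-2/e\approx0.26$.

## 4. Confidence Sets Without Regression Adjustment

### 4.1. Studentized Estimator

Let $\hat U_i$ and $\hat D_i$ be the deviations of $U_i$ and $D_i$ from their sample means, and let $\hat\sigma^2=n^{-1}\sum_i\hat U_i^2$. Define
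$$\hat\xi_i=\frac1{\sqrt n}\begin{pmatrix}\hat U_iZ_i\\ \hat D_iZ_i\end{pmatrix},\qquad H=\frac12\begin{pmatrix}0&I_K\\ I_K&0\end{pmatrix},\qquad h_{ij}=2\hat\xi_i'H\hat\xi_j.\tag{3}$$
We estimate $\theta(\beta)$, and the variance of that estimate, by
$$T=\sum_{i<j}h_{ij},\qquad \hat V_0=\sum_i\Big(\sum_{j\ne i}h_{ij}\Big)^2-\sum_{i<j}h_{ij}^2.$$
The statistic $T$ is a known-design version of the jackknife score used by Matsushita and Otsu (2022) and Yap (2025). The estimator $\hat V_0$ has the form used for dyadic data (Aronow, Samii and Assenova, 2015).

Let $\hat X=\sum_i\hat\xi_i$ have blocks $\hat X_U,\hat X_D$. Let $\hat M=\sum_i\hat\xi_i\hat\xi_i'$ have diagonal blocks $\hat M_U,\hat M_D$. Fix any $\varepsilon>0$, however small, and put $\varepsilon_n=\varepsilon/\log n$. Set
$$\hat b=\max_i\|C_i\|\Big(\tfrac14\|\hat M_U\|+\hat\sigma^2\|\hat M_D\|\Big),\qquad \hat f=\varepsilon_n\big(K\hat\sigma^2+|\hat X_U|^2+\hat\sigma^2|\hat X_D|^2\big),$$
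$$\hat V=(\hat V_0+\hat b)_++\hat f,\qquad\hat\lambda=\|\hat M^{1/2}H\hat M^{1/2}\|.$$
The term $\hat b$ offsets a finite-population bias. The term $\hat f$ protects against degenerate compliance patterns. Our studentized statistic is
$$\Delta(U,D,Z)=\frac{|T|}{c(\hat V,\hat\lambda)},$$
with $\Delta=0$ if $\hat\sigma=0$. Since $2\hat\lambda$ is the norm of the $n\times n$ matrix $(h_{ij})$, rescaling $U$ leaves $\Delta$ unchanged.

### 4.2. Critical Values and Confidence Sets

Let $Z^*$ be an independent copy of $Z=(Z_i)_{i\in[n]}$, and let $\mathbb P^*$ denote probability given the data. A *compliance table* is any collection $\tilde d$ of functions $\tilde d_i:\mathcal Z_i\to\{0,1\}$. Define
$$\eta^*(\beta)=\min\Big\{y\ge1:\ \max_{\tilde d}\ \mathbb P^*\big(\Delta(U,\tilde d(Z^*),Z^*)>y\big)\le\alpha\Big\}.$$
The randomization-based set and its analytic counterpart are
$$I^*=\{\beta:\Delta(U,D,Z)\le\eta^*(\beta)\},\qquad I=\{\beta:\Delta(U,D,Z)\le1\}\subseteq I^*.$$

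### 4.3. Theoretical Guarantees

Let $m_U=n^{-1}\sum_i\mathbb EU_i$, $m_D=n^{-1}\sum_i\mathbb ED_i$, and $\sigma^2=n^{-1}\sum_i\mathbb E(U_i-m_U)^2$.

**Assumption 3 (Parameter Space).** Given $A>0$, we have $0<\sigma<\infty$ and
$$\frac1n\sum_i\mathbb E\max_{d\in\{0,1\}}|y_i(d)-\beta d-m_U|^4\le A\sigma^4.$$

Let $\Theta_n=\Theta_n(A,B,\delta)$ be the set of pairs $(\beta,\mathbb P)$, where $\mathbb P$ is a joint law of types and instruments, that satisfy Assumptions 1–3. The number of instruments varies over $\Theta_n$.

**Theorem 4.1.**

(i) Under Assumption 1, if $y_i(1)-y_i(0)=\beta$ for all $i$, then $\mathbb P(\beta\in I^*)\ge1-\alpha$ for every $n\ge2$.

(ii) For all $A,B,\delta$,
$$\liminf_{n\to\infty}\ \inf_{\{(\beta,\mathbb P)\in\Theta_n:\ \theta(\beta)=0\}}\mathbb P(\beta\in I)\ge1-\alpha.$$
The same therefore holds for $I^*$.

To describe power, we rescale so that $\sigma=1$. Let $\xi_i$ be defined as $\hat\xi_i$, with $m_U,m_D$ in place of the sample means. Put $\mu_i=\mathbb E\xi_i$, $\mu=\sum_i\mu_i$, $\Sigma=\sum_i\operatorname{Cov}\xi_i$, and
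$$\Lambda^2=K+|\mu|^2,\qquad V=4\mu'H\Sigma H\mu+2\operatorname{tr}(H\Sigma H\Sigma),\qquad V_{\rm het}=4\sum_i(\mu_i'H\mu)^2.\tag{4}$$
The second block of $\mu$ is $\sqrt n$ times the first-stage coefficient. Hence $\Lambda\to\infty$ if the instruments are many or strong.

**Theorem 4.2.** The following hold along any sequence $(\beta_n,\mathbb P_n)\in\Theta_n$, with $\theta=\theta(\beta_n)$.

(i) We have $\eta^*(\beta_n)\to1$ in probability.

(ii) If $|\theta|/\Lambda\to\infty$, then $\mathbb P_n(\beta_n\in I^*)\to0$.

(iii) If $\Lambda\to\infty$ and the eigenvalues of $\Sigma$ are bounded away from zero, then
$$\frac{T-\theta}{\sqrt V}\xrightarrow{d}N(0,1),\qquad\frac{\eta^*(\beta_n)\,c(\hat V,\hat\lambda)}{\sqrt{V+V_{\rm het}}}\xrightarrow{p}z_*.$$

**Remark 4.3.** The term $V_{\rm het}$ is the analogue of the excess in Neyman's variance estimator. It vanishes at the true value under constant effects. For identically distributed units it equals $4(\mu'H\mu)^2/n$, which is $o(V)$ whenever $\theta=O(\sqrt V)$. For such units, the test in part (iii) has asymptotic level exactly $\alpha$ and the same local power as the infeasible test based on $T/\sqrt V$. No rate is imposed on the growth of $\Lambda$.

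## 5. Confidence Sets With Regression Adjustment

### 5.1. Notation and Assumptions

We now drop Assumptions 1–3 and consider the linear reduced-form model with nonrandom regressors $x_i\in\mathbb R^p$, consisting of $K$ instruments and $p-K$ controls. Let $Z_i$ denote the instruments after partialling out the controls, scaled so that $n^{-1}\sum_iZ_iZ_i'=I_K$. Put
$$X=n^{-1/2}\sum_i(U_iZ_i',D_iZ_i')',\qquad\mu=\mathbb EX,\qquad\Sigma=\operatorname{Cov}X.$$
The 2SLS estimand, conditional on the regressors, is the value of $\beta$ at which $\mu'H\mu=0$.

**Assumption 4.** Let constants $A,B$ and a sequence $p_n=o(n^{1/5})$ be given.

(i) The regressors have full rank $p\le p_n$, and every leverage is at most $Bp/n$.

(ii) The pairs $(U_i,D_i)$ are independent, with means linear in $x_i$.

(iii) After a common rescaling of the $U_i$, the errors $e_i=(U_i-\mathbb EU_i,D_i-\mathbb ED_i)'$ satisfy $\mathbb E|e_i|^4\le A$ and $\operatorname{Cov}e_i\succeq I_2/A$.

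### 5.2. Studentized Estimator

Let $\hat e_i$ be the least squares residuals, and let $\hat\Sigma=n^{-1}\sum_i(\hat e_i\hat e_i')\otimes(Z_iZ_i')$. Define $T_{\rm adj}=X'HX-\operatorname{tr}(H\hat\Sigma)$ and
$$\hat c_{\rm adj}=c\Big(\big(4X'H\hat\Sigma HX-2\operatorname{tr}(H\hat\Sigma H\hat\Sigma)\big)_+,\ \|\hat\Sigma^{1/2}H\hat\Sigma^{1/2}\|\Big).$$
The confidence set is $I_{\rm adj}=\{\beta:|T_{\rm adj}|\le\hat c_{\rm adj}\}$.

### 5.3. Theoretical Guarantees

**Theorem 5.1.** Under Assumption 4, $I_{\rm adj}$ has asymptotic coverage at least $1-\alpha$, uniformly over models and values of $\beta$ with $\mu'H\mu=0$. Moreover, with $\Lambda$ and $V$ as in (4), along any sequence of models with $\Lambda\to\infty$,
$$(T_{\rm adj}-\mu'H\mu)/\sqrt V\xrightarrow{d}N(0,1),\qquad\hat c_{\rm adj}/\sqrt V\xrightarrow{p}z_*.$$

This covers the transition from fixed to diverging $K$ under general heteroskedasticity.

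## 6. Implementation

The function $c$ can be tabulated once for each $\alpha$. In polar coordinates,
$$\mathbb P(\mathcal G_t>x)=\frac1\pi\int_0^\pi\exp\Big(-\tfrac18\Big(\sqrt{t^2(\cos\phi)_+^2+4x}-t(\cos\phi)_+\Big)^2\Big)\,d\phi .$$
For a given $\beta$, membership in $I$ can then be checked in $O(nK^2)$ operations, using
$$\sum_{j\ne i}h_{ij}=2\hat\xi_i'H(\hat X-\hat\xi_i),\qquad\sum_{i<j}h_{ij}^2=2\operatorname{tr}(H\hat MH\hat M)-2\sum_i(\hat\xi_i'H\hat\xi_i)^2.$$
Computing $\eta^*$ is a finite but exponentially large problem. Any upper bound for it preserves Theorem 4.1(i). By Theorem 4.2(i), the thresholds defining $I$ and $I^*$ agree to first order.

## Appendix A. Notations and Useful Theorems

Constants $C$ may change from line to line and depend only on $A,B,\delta,\alpha,\varepsilon$. We prove uniform statements along arbitrary sequences of models, passing to subsequences freely.

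**Lemma A.1.** Let $A_1,\dots,A_n$ be square-integrable functions of $n$ independent random elements, and let $\mathbb E_i$ integrate out the $i$th element. Suppose $\mathbb E_iA_i=0$ and each $A_i$ is a sum of terms depending on at most $k$ elements. Then $\mathbb E(\sum_iA_i)^2\le k\sum_i\mathbb EA_i^2$.

*Proof.* In the Hoeffding decomposition $A_i=\sum_JA_{i,J}$, only sets $J$ with $i\in J$ and $|J|\le k$ appear. By orthogonality and Cauchy–Schwarz,
$$\mathbb E\Big(\sum_iA_i\Big)^2=\sum_J\mathbb E\Big(\sum_{i\in J}A_{i,J}\Big)^2\le k\sum_{i,J}\mathbb EA_{i,J}^2.\qquad\square$$

**Theorem A.2** (a case of Tropp, 2012, Theorem 1.1). Suppose independent positive semidefinite $K\times K$ matrices have norms at most $B$ and expectations summing to $I_K$. For $x\ge1$, their sum has norm at least $x$ with probability at most $K(e/x)^{x/B}$.

**Theorem A.3** (Yurinskii's coupling; Pollard, 2002, Chapter 10). Let $\eta_1,\dots,\eta_n$ be a triangular array of independent centered vectors in $\mathbb R^{k_n}$ with $k_n\sum_i\mathbb E|\eta_i|^3\to0$. On an enlarged probability space, there are centered Gaussian vectors with the covariance of $\sum_i\eta_i$ whose distance from $\sum_i\eta_i$ tends to zero in probability.

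We also use the inequality $\|M_1^{1/2}-M_2^{1/2}\|\le\|M_1-M_2\|^{1/2}$ for positive semidefinite matrices.

## Appendix B. Proofs for Section 3

### B.1. Preliminary Results

**Lemma B.1.** For $Q$ as in Theorem 3.1, there is a measure $\nu$ on $[-\lambda,\lambda]$ of mass $\operatorname{Var}Q$ such that $\mathbb Ee^{\zeta Q}=e^{\psi(\zeta)}$ for $|\operatorname{Re}\zeta|<1/(2\lambda)$, where
$$\psi(\zeta)=\frac{\zeta^2}2\int\frac{\nu(da)}{1-2a\zeta}.\tag{5}$$
If $R\succeq0$, then $\mathbb P(Q<-sx)\le e^{-x^2/2}$ for $x>0$. Along any sequence with $\lambda^2/\operatorname{Var}Q\to0$, we have $Q/\sqrt{\operatorname{Var}Q}\xrightarrow{d}N(0,1)$.

*Proof.* After a rotation, $Q$ is a sum of independent terms $ug+a(g^2-1)$, now with scalar $u,g,a$. The cumulant function of one term is
$$\frac{u^2\zeta^2}{2(1-2a\zeta)}-\frac12\log(1-2a\zeta)-a\zeta=\frac{\zeta^2}2\Big(\frac{u^2}{1-2a\zeta}+\int_0^1\frac{4ta^2\,dt}{1-2ta\zeta}\Big).$$
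This has the form (5) with mass $u^2+2a^2$. If every $a\ge0$, the formula holds for all $\zeta<0$ and gives $\psi(\zeta)\le s^2\zeta^2/2$, so Chernoff's bound applies. The last claim follows by evaluating (5) at $\zeta=it/\sqrt{\operatorname{Var}Q}$. $\square$

### B.2. Proof of Theorem 3.1

*Step 1: Regularization.* For $a\ne0$, the function $\zeta^2/(2(1-2a\zeta))$ is the cumulant function of a centered compound Poisson variable whose jumps are $2a$ times standard exponentials. For $a=0$ it is Gaussian. Hence every finite measure on $[-\lambda,\lambda]$ defines, through (5), a centered infinitely divisible law whose variance is its mass.

Add to $Q$ an independent variable of this kind, with measure a small multiple of $\delta_0$ plus Lebesgue measure on $[-\lambda,\lambda]$. The perturbation vanishes in $L^2$ as the multiple tends to zero, and the claimed bound is continuous in $s$. By the portmanteau theorem, we may therefore assume that $\nu\{0\}>0$ and that $\nu$ dominates a positive multiple of Lebesgue measure on $[-\lambda,\lambda]$. From now on we use only (5).

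*Step 2: The contour.* Let $f(\zeta)=\psi(\zeta)-x\zeta$. This function is holomorphic in the upper half-plane and near $(0,1/(2\lambda))$. For $\phi\in(0,\pi)$,
$$\operatorname{Im}f(re^{i\phi})=r\sin\phi\,\big(k(r,\cos\phi)-x\big),\qquad k(r,y)=\int\frac{ry-ar^2}{1-4ary+4a^2r^2}\,\nu(da).$$
Differentiation gives $\partial_yk=\int r(1-4ary+4a^2r^2)^{-2}\nu(da)>0$.

If $r<1/(2\lambda)$, then $k(r,\pm1)=\psi'(\pm r)$, and $\psi'(-r)<0$. If $r\ge1/(2\lambda)$, then $k(r,y)\to\pm\infty$ as $y\to\pm1$, by Fatou's lemma near $a=\pm1/(2r)$. Likewise, $\psi'$ increases strictly from $0$ to $\infty$ on $[0,1/(2\lambda))$. Let $r_0$ be the point in this interval with $\psi'(r_0)=x$.

It follows that for each $r>r_0$ there is a unique $\phi(r)\in(0,\pi)$ at which $f(re^{i\phi(r)})$ is real. By the implicit function theorem $\phi(r)$ is smooth, and $\phi(r)\to0$ as $r\downarrow r_0$.

As $r\to\infty$, dominated convergence gives $f(re^{i\phi})/r^2\to\nu\{0\}e^{2i\phi}/2$, uniformly on compact subsets of $(0,\pi)$. Hence $\phi(r)\to\pi/2$, and $e^f\to0$ uniformly on the arcs $\pi/3\le\phi\le2\pi/3$.

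Put $E(r)=-f(re^{i\phi(r)})$. On the curve $\partial_\phi\operatorname{Im}f\ne0$, so $f'\ne0$ and $E'\ne0$. Therefore $E$ increases from $-f(r_0)>0$ to $\infty$.

*Step 3: An angular formula.* Laplace inversion gives
$$\mathbb P(Q>x)=\frac1\pi\operatorname{Im}\int_{r_0}^{r_0+i\infty}e^{f(\zeta)}\frac{d\zeta}\zeta.$$
The integral converges absolutely because $\nu\{0\}>0$. By Cauchy's theorem and Step 2, we may move the path to the curve $re^{i\phi(r)}$. There $e^f$ is real and $\operatorname{Im}(d\zeta/\zeta)=d\phi$. Integrating by parts,
$$\mathbb P(Q>x)=\frac1\pi\int_{r_0}^\infty e^{-E(r)}\,d\phi(r)=\int_{r_0}^\infty\frac{\phi(r)}\pi\,e^{-E(r)}\,dE(r).$$
Write $(G_1,G_2)=\rho(\cos\Phi,\sin\Phi)$ with $\Phi\in(-\pi,\pi]$. Then $\rho^2/2$ is standard exponential, and $|\Phi|$ is independent of it and uniform on $[0,\pi]$. Thus
$$\mathbb P(Q>x)=\mathbb P\big(\rho^2/2=E(r)\text{ and }|\Phi|<\phi(r)\text{ for some }r>r_0\big).\tag{6}$$

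*Step 4: Bounding the angle.* Fix $r>r_0$, and write $\phi=\phi(r)$, $\rho^2=2E(r)$, and $\chi=r^{-1}e^{-i\phi}$. Multiplying the equation $f(1/\chi)=-\rho^2/2$ by $2\chi$ gives
$$2x=\rho^2\chi+\int\frac{\bar\chi-2a}{|\chi-2a|^2}\,\nu(da).$$
The imaginary part shows that $\rho^{-2}|\chi-2a|^{-2}\nu(da)$ is a probability measure. Let $m\in[-\lambda,\lambda]$ be its mean. The real part and Jensen's inequality give, respectively,
$$x=\rho^2(|\chi|\cos\phi-m),\qquad|\chi-2m|^2\le s^2/\rho^2.$$
If $\cos\phi\le0$, then $x\le\lambda\rho^2$. Otherwise, use $|\chi-2m|\ge\operatorname{Re}\big((\chi-2m)e^{i\phi}\big)=|\chi|-2m\cos\phi$ to obtain
$$s\rho\cos\phi\ge\rho^2\cos\phi\,(|\chi|-2m\cos\phi)=x-\rho^2m\cos2\phi\ge x-\lambda\rho^2.$$
In both cases $s\rho(\cos\phi)_++\lambda\rho^2\ge x$. The event in (6) therefore implies $s(G_1)_++\lambda(G_1^2+G_2^2)\ge x$. This variable has no atoms, which completes the proof. $\square$

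### B.3. Proof of Lemma 3.2

The function $t-4w(t)$ is convex, negative at zero, and tends to infinity. Hence it has one positive root and is strictly increasing beyond it. The feasible set in (1) is therefore an interval $[0,\bar t(v/\lambda^2)]$. The function $\bar t$ is continuous and increasing, $\bar t(x)\ge\sqrt x$, and $\bar t(x)/\sqrt x\to1$ as $x\to\infty$.

The distribution function of $\mathcal G_t$ is jointly continuous and strictly increasing on $[0,\infty)$, so $\kappa$ is continuous and positive. Since $\mathcal G_t\ge t(G_1)_+$, we have $\kappa(t)\ge z_*t$. Since $\mathcal G_t/t\to(G_1)_+$ and $\gamma(t)\to0$, we have $\kappa(t)/t\to z_*$. These facts give (ii), and (i) for $\lambda>0$. Continuity at $\lambda=0$ follows from (ii).

The expression inside the supremum defining $\bar\alpha$ extends continuously to $(t,y)\in[0,\infty]\times(0,\infty)$, with value $\mathbb P(|G_1|>yz_*)$ at $t=\infty$. It is strictly decreasing in $y$ and equals $\alpha$ at $y=1$. Compactness of $[0,\infty]$ gives (iii). $\square$

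### B.4. Proof of Theorem 3.3

Let $W=\mathbb ES=4\mu'F\mu+2\operatorname{tr}(F\Sigma)$. Since $\Sigma\preceq M$, we have $\|\Sigma^{1/2}H\Sigma^{1/2}\|\le\lambda$ and $H\Sigma H\preceq F$. Also,
$$F\Sigma F\preceq FMF=HM^{1/2}(M^{1/2}HM^{1/2})^2M^{1/2}H\preceq\lambda^2F.$$
The variance formula for Gaussian quadratic forms now gives
$$\operatorname{Var}Q=V\le W,\qquad\operatorname{Var}S=16\big(4\mu'F\Sigma F\mu+2\operatorname{tr}(F\Sigma F\Sigma)\big)\le16\lambda^2W,\tag{7}$$
with $V$ as in (4).

Put $t=\sqrt W/\lambda$. Since $F\succeq0$, Lemma B.1 shows that $S\ge W-4\lambda\sqrt W\,w(t)$ with probability at least $1-\gamma(t)$. On this event $t$ is feasible in (1) with $v=S_+$, so $c(S_+,\lambda)\ge\lambda\kappa(t)$. Theorem 3.1, applied to $Q$ and $-Q$, gives
$$\mathbb P(|Q|>y\lambda\kappa(t))\le2\,\mathbb P(\mathcal G_t>y\kappa(t)).$$
Adding the two error probabilities proves the claim. $\square$

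## Appendix C. Proofs for Section 4

Consider a sequence in $\Theta_n$, rescaled so that $\sigma=1$. Define
$$X=\sum_i\xi_i,\quad M_i=\mathbb E\xi_i\xi_i',\quad M=\sum_iM_i,\quad N=\sum_i\mu_i\mu_i'=M-\Sigma.$$
Then $\theta=\mu'H\mu-\operatorname{tr}(HN)$. Subscripts $U$ and $D$ denote blocks. Let $F$, $\lambda$, and $W$ be as in Theorem 3.3 and its proof, and set
$$\tau^2=W+\lambda^2+\varepsilon_n\Lambda^2.$$
Let $\xi_i^g$ be independent Gaussian vectors, independent of the data, with the same means and covariances as the $\xi_i$. Let $Q,S$ be given by (2) with $\sum_i\xi_i^g$ in place of $X$. Finally, put $\zeta_i^U=n^{-1/2}(Z_i',0)'$ and $\zeta_i^D=n^{-1/2}(0,Z_i')'$.

### C.1. Preliminary Results

Let $L_i=1+\max_d|y_i(d)-\beta d-m_U|$ and $\ell_i=(\mathbb EL_i^4)^{1/4}$. Then $L_i$ is independent of $Z_i$, it bounds both $|U_i-m_U|$ and $|D_i-m_D|$, and $\sum_i\ell_i^4\le Cn$.

Let $\eta_i$ be any of $\xi_i,\xi_i^g,\zeta_i^U,\zeta_i^D$, possibly centered. Assumption 2 gives, for all $v\in\mathbb R^{2K}$,
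$$\mathbb E(v'\eta_i)^2\le\frac{C\ell_i^2|v|^2}n,\qquad\mathbb E(v'\eta_i)^4\le\frac{C\ell_i^4K|v|^4}{n^2},\qquad\mathbb E|\eta_i|^4\le\frac{C\ell_i^4K^2}{n^2}.\tag{8}$$
For Gaussian vectors, the last two bounds follow from the first. In particular, $\|M_i\|+|\mu_i|^2\le C\ell_i^2/n$, and therefore
$$\|M\|+\|F\|+\lambda+\operatorname{tr}N\le C,\qquad\sum_i\operatorname{tr}(HM_iHM_i)\le\frac{CK}n,\qquad\tau\le C\Lambda.\tag{9}$$

A *hybrid* is a family whose $j$th member is either $\xi_j$ or $\xi_j^g$.

**Lemma C.1.** Let $\eta_i$ be as above, and let $(\tilde\eta_j)$ be $(\zeta_j^U)$, $(\zeta_j^D)$, or a hybrid, which may depend on $i$. For $G\in\{H,F\}$, put $\Gamma_i^G=\eta_i'G\sum_{j\ne i}\tilde\eta_j$. Then
$$\sum_i\mathbb E(\Gamma_i^G)^2\le C\Lambda^2,\qquad\sum_{i\ne j}\mathbb E(\eta_i'H\tilde\eta_j)^2\le CK.$$
If $\eta_i$ is $\xi_i$ or $\xi_i^g$, possibly centered, and $(\tilde\eta_j)$ is a hybrid, then
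$$\sum_i\mathbb E(\Gamma_i^H)^4\le C\Lambda^4n^{-\delta},\qquad\sum_i\mathbb E(\Gamma_i^F)^4\le C\Lambda^6/n.$$

*Proof.* The second-moment bounds follow from (8), independence, and $\mathbb E|\sum_{j\ne i}\tilde\eta_j|^2\le C\Lambda^2$.

For the fourth moments, write $\sum_{j\ne i}\tilde\eta_j=\mu+O_i$. The vector $O_i$ is a centered independent sum minus $\mu_i$. By (8) and $K\le n$, we have $\mathbb E(v'O_i)^4\le C|v|^4$. Conditioning on $\eta_i$ gives $\sum_i\mathbb E(\eta_i'GO_i)^4\le CK^2/n$. Also, by (8),
$$\sum_i\mathbb E(\eta_i'G\mu)^4\le CK|\mu|^4/n.\tag{10}$$
This settles the case $G=F$.

For $G=H$ we must improve (10). If $\eta_i$ is Gaussian, the factor $K$ can be dropped. Otherwise, for every $z\in\mathcal Z_i$, Assumption 2 gives
$$n^{-1/2}\big(|z'\mu_U|+|z'\mu_D|\big)\le\frac2n\sum_j\ell_j\,\mathbb E|z'Z_j|\le Cn^{1/2-\delta}.$$
Consequently, $\sum_i\mathbb E(\xi_i'H\mu)^4\le Cn^{1-2\delta}|\mu|^2$. The geometric mean of this bound and (10) is $Cn^{-\delta}\sqrt K|\mu|^3\le C\Lambda^4n^{-\delta}$. Centering changes only the constant. $\square$

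### C.2. Variance Estimator

Define
$$T^\circ=\sum_{i\ne j}\xi_i'H\xi_j,\qquad S^\circ=4\sum_{i\ne j}\xi_i'F\xi_j+2\operatorname{tr}(FM)+2\operatorname{tr}(FN).$$

**Lemma C.2.** We have $\hat\sigma^2=1+O_p(n^{-1/2})$, $|\hat X-X|=O_p(1)$, and $\|\hat M-M\|=O_p(K/\sqrt n)$. Moreover,
$$T=T^\circ+o_p(\tau),\qquad\hat V_0=S^\circ-2\operatorname{tr}(FN)+o_p(\tau^2).$$

*Proof.* We first remove the sample means. We have $\hat\xi_i=\xi_i-e_U\zeta_i^U-e_D\zeta_i^D$, where $e_U,e_D=O_p(n^{-1/2})$ are the errors of those means. Since $\sum_i|\zeta_i^U|^2=\sum_i|\zeta_i^D|^2=O_p(K)$ and $\sum_i|\xi_i|^2=O_p(K)$,
$$\Big\|\hat M-\sum_i\xi_i\xi_i'\Big\|=O_p(K/\sqrt n).$$
By (8), $\sum_i\xi_i\xi_i'-M$ has expected squared Frobenius norm at most $CK^2/n$. The claims for $\hat\sigma$ and $\hat X$ follow from Chebyshev's inequality.

Let $h^\circ_{ij}=2\xi_i'H\xi_j$, $J=\sum_i(\sum_{j\ne i}h^\circ_{ij})^2$, and $q=\sum_{i<j}(h^\circ_{ij})^2$. Expand $h_{ij}-h_{ij}^\circ$ in $e_U$ and $e_D$. Every term contains a centered vector $\zeta^U$ or $\zeta^D$, so Lemma A.1 with $k=2$ and Lemma C.1 give $T-T^\circ=O_p(\Lambda/\sqrt n)$. By Lemma C.1, the off-diagonal array $h_{ij}-h^\circ_{ij}$ and its vector of row sums have Euclidean norms $O_p(\Lambda/\sqrt n)$, while $J+q=O_p(\Lambda^2)$. Hence
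$$\hat V_0=J-q+O_p(\Lambda^2/\sqrt n).$$

Next consider $q$. By (9), $\mathbb Eq=2\operatorname{tr}(FM)+O(K/n)$. The Efron–Stein inequality, conditioning on $\xi_i$, and (8) give
$$\operatorname{Var}q\le\sum_i\mathbb E\Big(\sum_{j\ne i}(h^\circ_{ij})^2\Big)^2\le C\sum_i\mathbb E|\xi_i|^4\le CK^2/n.$$

For $J$, let
$$\bar J=\sum_i\mathbb E_i\Big(\sum_{j\ne i}h_{ij}^\circ\Big)^2=4\sum_i|M_i^{1/2}H(X-\xi_i)|^2.$$
Lemma A.1 with $k=3$ and Lemma C.1 give $\mathbb E(J-\bar J)^2\le C\Lambda^4n^{-\delta}$. By the triangle inequality and (9),
$$\big|\bar J^{1/2}-2(X'FX)^{1/2}\big|\le2\Big(\sum_i\xi_i'HM_iH\xi_i\Big)^{1/2}=O_p(\sqrt{K/n}).$$
Further, $X'FX=O_p(\Lambda^2)$, and $\sum_i\xi_i'F\xi_i=\operatorname{tr}(FM)+O_p(K/\sqrt n)$ by (8). Thus
$$J=4\sum_{i\ne j}\xi_i'F\xi_j+4\operatorname{tr}(FM)+O_p(\Lambda^2n^{-\delta/2}).$$
Since $\Lambda^2\le C\tau^2\log n$, all the errors have the stated order. $\square$

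**Lemma C.3.**

(i) We have $\hat V\ge S^\circ_+-o_p(\tau^2)$.

(ii) Both $\hat f/(\varepsilon_n\Lambda^2)$ and its reciprocal are $O_p(1)$.

(iii) We have $\hat\lambda^2+\hat b=O_p(\sqrt K\log(2K))$.

*Proof.* (i) Let $\bar C=\max_i\|C_i\|$. Cauchy–Schwarz gives $\sum_i|\mu_{Ui}|^2\le\bar C$ and $\sum_i|\mu_{Di}|^2\le\bar C/4$. For any $v$ with blocks $v_1,v_2$, we have $v'Mv\le2v_1'M_Uv_1+2v_2'M_Dv_2$. Taking $v=H\mu_i$ and summing,
$$2\operatorname{tr}(FN)\le b:=\bar C\big(\tfrac14\|M_U\|+\|M_D\|\big).$$
If $K\le n^{1/4}$, then $\hat b-b=O_p(n^{-1/4})=o_p(\tau^2)$. If $K>n^{1/4}$, then $b\le C=o(\tau^2)$ and $\hat b\ge0$. In either case $\hat b\ge2\operatorname{tr}(FN)-o_p(\tau^2)$, and Lemma C.2 applies.

(ii) We have $|\hat X|=O_p(\Lambda)$. Projecting $\hat X$ on the direction of $\mu$ gives $|\mu|\le|\hat X|+O_p(1)$. Since $K\ge1$ and $\hat\sigma\xrightarrow{p}1$, the claim follows.

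(iii) Lemma C.2 and $K\le n$ give $\|\hat M_U\|=O_p(\sqrt K)$. Since $|\hat D_i|\le1$, Theorem A.2 gives $\|\hat M_D\|\le\|n^{-1}\sum_iZ_iZ_i'\|=O_p(\log(2K))$. Finally, the block form of $H$ implies $\hat\lambda^2\le\|\hat M_U\|\|\hat M_D\|$. $\square$

### C.3. Gaussian Approximation

**Lemma C.4.** Every subsequence has a further subsequence along which $\big((T-\theta)/\tau,\ S^\circ/\tau^2\big)$ and $(Q/\tau,\ S/\tau^2)$ converge in distribution to the same limit.

*Proof.* The second pair is tight by (7). By Lemma C.2, we may replace $T$ by $T^\circ$ in the first.

Take a bounded test function with bounded derivatives through order three, and replace the $\xi_i$ by the $\xi_i^g$ one at a time. Both $T^\circ$ and $S^\circ$ are affine in each vector. In a Taylor expansion about $\mu_i$, the terms of order at most two have equal expectations for $\xi_i$ and $\xi_i^g$. By Cauchy–Schwarz and Lemma C.1, the total remainder is at most
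$$C\sum_i\Big(\frac{\mathbb E|\Gamma_i^H|^3}{\tau^3}+\frac{\mathbb E|\Gamma_i^F|^3}{\tau^6}\Big)\le C\Big(\frac{\Lambda^3n^{-\delta/2}}{\tau^3}+\frac{\Lambda^4n^{-1/2}}{\tau^6}\Big)\to0.$$
Here the sum covers both choices $\eta_i=\xi_i-\mu_i$ and $\eta_i=\xi_i^g-\mu_i$.

It remains to restore the diagonal terms. For $G\in\{H,F\}$, the sum $\sum_i(\xi_i^g)'G\xi_i^g$ has mean $\operatorname{tr}(GM)$. Its variance is at most $CK/n$, by the Gaussian variance formula and $\|M_i\|\le C\ell_i^2/n$. Since $M=\Sigma+N$, the Gaussian versions of $T^\circ-\theta$ and $S^\circ$ equal $Q+o_p(\tau)$ and $S+o_p(\tau^2)$. $\square$

**Theorem C.5.** For all $A,B,\delta$ and every $y>0$,
$$\limsup_{n\to\infty}\ \sup_{\{(\beta,\mathbb P)\in\Theta_n:\ \theta(\beta)=0\}}\mathbb P(\Delta>y)\le\bar\alpha(y).$$

*Proof.* Take a sequence of null models attaining the limit superior. Pass to a subsequence on which Lemma C.4 holds, with limit $(Q_\infty,S_\infty)$, and on which $(V/\tau^2,W/\tau^2,\lambda/\tau)\to(V_\infty,W_\infty,\lambda_\infty)$. There are three cases.

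*Case 1: $\lambda_\infty>0$.* Then $\tau$ is bounded, so $K=O(\log n)$. Lemma C.2 and the square-root inequality in Appendix A give $\hat\lambda-\lambda=o_p(\tau)$. By Lemmas 3.2 and C.3(i), $\Delta$ is bounded above by a sequence converging in distribution to
$$\Delta_\infty=|Q_\infty|\big/c\big((S_\infty)_+,\lambda_\infty\big).$$
This is also the limit of $|Q|/c(S_+,\lambda)$. For $0<y'<y$, the portmanteau theorem and Theorem 3.3 give
$$\limsup\mathbb P(\Delta>y)\le\mathbb P(\Delta_\infty>y')\le\bar\alpha(y').$$
Now let $y'\uparrow y$.

*Case 2: $\lambda_\infty=0$ and $W_\infty>0$.* By (7) and Lemma B.1, $S_\infty=W_\infty$ and $Q_\infty\sim N(0,V_\infty)$, with $V_\infty\le W_\infty$. Since $\Delta\le|T|/(z_*\hat V^{1/2})$, Lemma C.3(i) gives
$$\limsup\mathbb P(\Delta>y)\le\mathbb P(|G_1|>yz_*)\le\bar\alpha(y).$$

*Case 3: $\lambda_\infty=W_\infty=0$.* Then $T=o_p(\tau)$ and $\varepsilon_n\Lambda^2/\tau^2\to1$. By Lemma C.3(ii), $\Delta\le|T|/(z_*\hat f^{1/2})=o_p(1)$. $\square$

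### C.4. Randomization Critical Values

*Proof of Theorem 4.1.* For (i), condition on the types. Then $U_i=y_i(0)$ is fixed, and so is $\eta^*(\beta)$. The observed statistic has the law of $\Delta(U,d(Z^*),Z^*)$, where $d$ is the true compliance table. This table is among those in the definition of $\eta^*$, so the rejection probability is at most $\alpha$. Part (ii) is Theorem C.5 with $y=1$. $\square$

*Proof of Theorem 4.2.* (i) Fix $y>1$ and $\epsilon'>0$. By Markov's inequality and Lemma C.2, there is a constant $A'$ such that the event
$$\hat\sigma>0,\qquad n^{-1}\sum_i\hat U_i^4\le A'\hat\sigma^4$$
has probability at least $1-\epsilon'$ for large $n$.

On this event, fix any table $\tilde d$. Consider the finite population with compliance functions $\tilde d_i$ and outcomes $\tilde y_i(d)=U_i+\beta_nd$. It belongs to $\Theta_n(A',B,\delta)$ and satisfies $\theta(\beta_n)=0$. Its statistic has the law of $\Delta(U,\tilde d(Z^*),Z^*)$ under $\mathbb P^*$.

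Since $\bar\alpha(y)<\alpha$, Theorem C.5 gives a nonrandom $n_0$ beyond which all these statistics exceed $y$ with probability at most $\alpha$. Hence $1\le\eta^*\le y$ on the event, which proves (i).

(ii) Lemmas C.2–C.4 and (9) show that $T-\theta$, $\hat V^{1/2}$, and $\hat\lambda$ are $O_p(\Lambda)$. By Lemma 3.2(ii) and part (i), so is the threshold $\eta^*c(\hat V,\hat\lambda)$. The claim follows.

(iii) The eigenvalue bound and (9) show that $V$, $W$, and $\tau^2$ are all of exact order $\Lambda^2$, while $\lambda$ is bounded. Lemmas B.1 and C.4 give the normal limit. Together with (7), Lemma C.4 also gives $S^\circ/W\xrightarrow{p}1$.

By (9) and Lemma C.3, the quantities $\operatorname{tr}(FN)$, $\hat b$, $\hat f$, and $\hat\lambda^2$ are $o_p(\Lambda^2)$. Hence $\hat V/W\xrightarrow{p}1$ by Lemma C.2, and $c(\hat V,\hat\lambda)/\sqrt W\xrightarrow{p}z_*$ by Lemma 3.2(ii). Finally,
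$$W-V=4\mu'HNH\mu+2\operatorname{tr}(HNH\Sigma)=V_{\rm het}+O(1).$$
Combining this with part (i) completes the proof. $\square$

## Appendix D. Proof of Theorem 5.1

The test is invariant to rescaling $U$, so we use the scale in Assumption 4(iii). The eigenvalues of $\Sigma=n^{-1}\sum_i\operatorname{Cov}(e_i)\otimes Z_iZ_i'$ then lie in $[1/A,\sqrt A]$. Take $M=\Sigma$ in Theorem 3.3. Then $W=V$ has exact order $\Lambda^2$, and $\lambda$ is bounded away from zero and infinity.

The leverage bound gives $|Z_i|^2\le Bp$. The vectors $\eta_i=n^{-1/2}e_i\otimes Z_i$ sum to $X-\mu$ and satisfy
$$2K\sum_i\mathbb E|\eta_i|^3\le Cp^{5/2}/\sqrt n\to0.$$
By Theorem A.3, there is $X^g\sim N(\mu,\Sigma)$ with $|X-X^g|=o_p(1)$. Let $Q,S$ be given by (2) with $X^g$ in place of $X$.

Next, $\sum_i\eta_i\eta_i'-\Sigma$ has expected squared Frobenius norm at most $Cp^2/n$. Also, $\sum_i|\hat e_i-e_i|^2=O_p(p)$ and $\sum_i|e_i|^2=O_p(n)$. In nuclear norm, therefore,
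$$\|\hat\Sigma-\Sigma\|_*\le O_p\Big(\frac{p^{3/2}}{\sqrt n}\Big)+\frac{Bp}n\sum_i\big(2|e_i||\hat e_i-e_i|+|\hat e_i-e_i|^2\big)=o_p(1).$$
Since $|X^g|=O_p(\Lambda)$, the continuity and homogeneity of $c$ yield
$$T_{\rm adj}-\mu'H\mu=Q+o_p(\Lambda),\qquad\hat c_{\rm adj}=c(S_+,\lambda)+o_p(\Lambda).\tag{11}$$

Suppose $\Lambda\to\infty$. Then $S/V\xrightarrow{p}1$ by (7), and Lemmas B.1 and 3.2(ii) give the two stated limits. In particular, $\Lambda/c(S_+,\lambda)=O_p(1)$. The same bound holds when $\Lambda$ is bounded, because $c(S_+,\lambda)\ge\kappa(0)\lambda$. By passing to subsequences, it holds along every sequence.

When $\mu'H\mu=0$, it follows from (11) and Theorem 3.3 that, for each $y\in(0,1)$,
$$\mathbb P(|T_{\rm adj}|>\hat c_{\rm adj})\le\mathbb P\big(|Q|>y\,c(S_+,\lambda)\big)+o(1)\le\bar\alpha(y)+o(1).$$
Letting $y\uparrow1$ proves the coverage claim. $\square$
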